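\documentclass[letterpaper,twocolumn,twoside]{IEEEtran}
\usepackage{amssymb,amsmath,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sign}{\mathop{\mathrm{sign}}}
\newcommand{\Perr}{p_{\rm err}}
\newcommand{\sh}{\widehat{\sigma}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\db}{\mathbf{d}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\rb}{\mathbf{r}}
\newcommand{\sbf}{\mathbf{s}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Ib}{\mathbf{I}}

\begin{document}

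\title{The Measurement Threshold for\\ Ranked Sparse Signal Support Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study detection of the support of a sparse vector from noisy Gaussian measurements when the detector knows the ranks of the conditional powers of the components, but not their exact values. Fletcher, Rangan and Goyal gave a sufficient number of measurements for this problem. We determine the necessary and sufficient number under the best power profile, including its leading constant. The result holds at every signal-to-noise ratio (SNR) and for every mean sparsity $k$ between $\log^6 n$ and $n/2$, where $n$ is the dimension. The threshold is governed by a delay differential equation, and it can be smaller than $k$. A polynomial-time sequential detector attains it whenever $k\le n^{1-\Omega(1)}$ and the SNR diverges. The same detector improves the earlier sufficient condition for arbitrary power profiles.
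\end{abstract}

\section{Introduction}

A basic problem in sparse signal processing is to locate the nonzero entries of $\xb\in\R^n$ from
\begin{equation}\label{eq:model}
 \yb=\Ab\xb+\db,
\end{equation}
where $\Ab\in\R^{m\times n}$ is a known random matrix and $\db$ is noise. Fletcher, Rangan and Goyal~\cite{FRG12} studied this problem for signals of the form
\begin{equation}\label{eq:signal}
 x_j=b_js_j,\qquad |s_1|\ge|s_2|\ge\cdots\ge|s_n|>0.
\end{equation}
The $b_j$ are i.i.d.\ Bernoulli($\lambda$) and the $s_j$ are deterministic. The detector knows the order of the conditional powers $s_j^2$, but not their values. Put $k=\lambda n$ and let $S$ be the total SNR. The main theorem of~\cite{FRG12} concerns sequential orthogonal matching pursuit (SequOMP). With the most favorable powers, it shows that about
\begin{equation}\label{eq:old}
 k+\frac{2kL}{\log(1+S)},\qquad L=\big(\sqrt{\log n}+\sqrt{\log k}\big)^2,
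\end{equation}
measurements suffice.

This leaves open how many measurements are necessary, and hence how much the ranks are worth. We prove the following.
\begin{itemize}
\item The optimal number of measurements, over all detectors and power profiles, is asymptotic to an explicit quantity $m^*$. This holds for every SNR and for $\log^6n\le k\le n/2$ (Theorem~\ref{thm:main}).
\item A polynomial-time detector, \emph{ranked sequential pursuit} (RSP), improves the main theorem of~\cite{FRG12} for general profiles (Theorem~\ref{thm:rsp}). It attains $m^*$ when $k\le n^{1-\Omega(1)}$ and $S\to\infty$, and in a range of low SNRs.
\item Neither term of (\ref{eq:old}) is optimal in general. The factor $L$ can be reduced to about $\log(n/k)$ at high SNR, and the ranks can bring the total below $k$. Approximate knowledge of the powers, without their exact order, cannot do the latter (Proposition~\ref{prop:norank}).
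\end{itemize}
We do not attain $m^*$ in polynomial time in every regime. At intermediate SNR, and for nearly linear sparsity, our matching upper bound uses exhaustive search.

\subsection{Related Work}

Conditions for support recovery with unknown amplitudes, generally up to constant factors, appear in \cite{Wainwright,FRG09,WWR}. Sharp constants in various regimes were obtained through multiple-access and information-density methods by Jin, Kim and Rao~\cite{JKR} and Scarlett and Cevher~\cite{SC}. For known, equal amplitudes, thresholds of the form $2k\log(n/k)/\log(1+S)$ are due to Chen, Chen and Guo~\cite{CCG} for user identification and to Reeves, Xu and Zadik~\cite{RXZ} for approximate recovery. The constant $2L$ is the exact-recovery boundary of the normal means model~\cite{BNST}. These two expressions reappear in $m^*$ when the SNR is moderate. The behavior that we find at higher SNR comes from the unknown amplitudes, and we know of no earlier sharp result for it.

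Among efficient methods, Ndaoud and Tsybakov~\cite{NT} recover the support from $O(k\log(n/k)+\log n/\min_{x_j\ne0}x_j^2)$ measurements, with unspecified constants; see also~\cite{CLTZ}. Wen, Zhang and Yu~\cite{WZY} analyze orthogonal matching pursuit for decaying signals. Their bounds for such signals exceed $k$. Takeuchi~\cite{Takeuchi} finds thresholds proportional to $k\log(n/k)$ for vanishing squared error under message passing, with a known amplitude distribution.

Power shaping for on--off signals goes back to~\cite{FRGonoff}. The closest precedent for our use of it is the sparse superposition code of Joseph and Barron~\cite{JB,VTB}. There, exponentially decaying \emph{known} amplitudes and successive decoding reach capacity while a small fraction of errors is tolerated. We borrow that idea. The additional tasks here are to cancel unknown amplitudes at the least possible cost in dimensions, and to remove all errors. Compressed sensing of monotone vectors was studied in a different setting in~\cite{Pnev}. We also use the square-root lasso~\cite{BCW} in dual form, Gordon's comparison inequality~\cite{Gordon,TOH}, and the debias-and-threshold step of~\cite{NT} combined with cross-fitting~\cite{DML}.

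\subsection{Paper Organization}

Section~\ref{sec:form} defines the problem, and Section~\ref{sec:bench} recalls the SequOMP bound. Section~\ref{sec:thr} states the threshold and discusses its consequences. Section~\ref{sec:rsp} presents RSP, and Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Problem Formulation}\label{sec:form}

The entries of $\Ab$ and $\db$ are i.i.d.\ $\mathcal N(0,1)$ and independent of $\xb$. This differs from the normalization of~\cite{FRG12} only by a common factor. We write $\ab_j$ for the columns of $\Ab$ and $I=\{j:b_j=1\}$ for the support. A detector outputs $\hat I$, and $\Perr=\Pr(\hat I\ne I)$. All parameters may depend on $n$, logarithms are natural, and throughout
\begin{equation}\label{eq:range}
 \log^6n\le k=\lambda n\le n/2 .
\end{equation}

A \emph{power profile} is a sequence $p_1\ge\cdots\ge p_n>0$. Its SNR is $\lambda\sum_jp_j$. A converse must express that the amplitudes are unknown, since a detector could otherwise be tailored to a single $\sbf$. We do this by allowing an arbitrarily small relative uncertainty. For $\eta\in(0,1)$, let $\mathcal S(\pb,\eta)$ consist of the vectors $\sbf$ that are ordered as in (\ref{eq:signal}) and satisfy
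\[
 (1-\eta)p_j\le s_j^2\le p_j,\qquad j=1,\ldots,n.
\]

\begin{definition}
A sequence of detectors is \emph{reliable on} $\mathcal S(\pb,\eta)$ if $\sup_{\sbf\in\mathcal S(\pb,\eta)}\Perr\to0$. The detectors may depend on $\lambda$, $\pb$ and $\eta$.
\end{definition}

The entropy of the signed support, per nonzero entry and with uniform signs, is
\[
 H=\frac{-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)}{\lambda}+\log2 .
\]
Thus $H=\log(n/k)+O(1)$. For an SNR budget $S>0$, define
\begin{equation}\label{eq:ztau}
 z=\frac{\log(1+S)}{2H},\qquad \tau=\frac{\log k}{H}.
\end{equation}
Finally, put $k_0=k/\log^3n$ and
\begin{equation}\label{eq:Lambda}
 \Lambda=\big(\sqrt{\log(n/k_0)}+\sqrt{\log(k/k_0)}\big)^2 .
\end{equation}
We have $\Lambda\le L$ and $\Lambda\to\infty$. If $H/\log\log n\to\infty$, then $\Lambda\sim H$.

\section{The Sequential OMP Benchmark}\label{sec:bench}

SequOMP examines the columns in order. It correlates each with the part of $\yb$ that is orthogonal to the columns already accepted. For $p_j=s_j^2$, define
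\[
 \sh^2(\ell)=1+\lambda\sum_{j>\ell}p_j,\qquad \gamma=\min_\ell\frac{p_\ell}{\sh^2(\ell)} .
\]
Up to replacing $\log(n-k)$ by $\log n$ in $L$, the condition of \cite[Thm.~1]{FRG12} is
\begin{equation}\label{eq:oldgen}
 m\ge k+2(1+\delta)L/\gamma .
\end{equation}
That theorem also assumes $\gamma\to0$ and
\begin{equation}\label{eq:tech}
 \max_i\ \sh^{-4}(i)\log n\sum_{j>i}p_j^2\to0 .
\end{equation}
Optimizing (\ref{eq:oldgen}) over profiles gives (\ref{eq:old}).

The two terms in (\ref{eq:oldgen}) have separate causes. The factor $L$ arises because no decision may be wrong, although each is made in the presence of interference. The term $k$ arises because every accepted column is projected out. Table~\ref{tab} shows how much can be gained by avoiding these costs.

\begin{table*}
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||c|c|c|}
\hline
Regime & Sufficient for SequOMP~\cite{FRG12} & Sufficient for RSP & Necessary and sufficient ($m^*$)\\ \hline\hline
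$k=n^{2/3}$, $S=100$ & $4.29\,kH$ & $0.62\,kH$ & $0.43\,kH$\\ \hline
$k=n^{2/3}$, $S\to\infty$, $S=n^{o(1)}$ & $19.8\,kH/\log S$ & $2kH/\log S$ & $2kH/\log S$\\ \hline
$k=n^{2/3}$, $S=k$ & $10.9\,k$ & $k$ & $k$\\ \hline
$k=n^{2/3}$, $S=n^2$ & $4.3\,k$ & $0.4\,k$ & $0.4\,k$\\ \hline
$\lambda$ fixed, $S=k$ & $9k$ & $24k\log\log n/\log n$ & $2kH/\log n$\\ \hline
\end{tabular}
\medskip
\caption{Leading terms of the measurement bounds under power shaping, with rounded constants.}
\label{tab}
\end{table*}

\section{The Measurement Threshold}\label{sec:thr}

\subsection{Main Result}

For $\tau\ge0$, let $\phi_\tau$ be the continuous function that vanishes on $(-\infty,0]$ and satisfies
\begin{equation}\label{eq:dde}
 \phi_\tau'(t)=\big(1-\phi_\tau(t-\tau)\big)_+,\qquad t>0.
\end{equation}
For $\tau>0$ it is piecewise polynomial, and $\phi_0(t)=1-e^{-t}$. With $z$ and $\tau$ as in (\ref{eq:ztau}), define
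\begin{equation}\label{eq:mstar}
 m^*=\max\left\{\frac{k}{\phi_\tau(z)},\ \frac{2kL}{S}\right\}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume (\ref{eq:range}), let $S=S(n)>0$ be arbitrary, and fix $\delta\in(0,1)$.
\begin{itemize}
\item[(a)] Suppose $m\le(1-\delta)m^*$. For every fixed $\eta\in(0,1)$, all profiles with SNR at most $S$, and all detectors,
\[
 \liminf_{n\to\infty}\ \sup_{\sbf\in\mathcal S(\pb,\eta)}\Perr>0 .
\]
\item[(b)] Suppose $m\ge(1+\delta)m^*$. There are $\eta=\eta(\delta)>0$, profiles with SNR at most $S$, and detectors that are reliable on $\mathcal S(\pb,\eta)$.
\item[(c)] In (b), the detector can be the polynomial-time algorithm RSP if either $S\le L/\Lambda-1$, or
\begin{equation}\label{eq:high}
 \frac{H}{\log\log n}\to\infty\quad\text{and}\quad\frac{\log S}{\log(2L/H)}\to\infty .
\end{equation}
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app:conv}, \ref{app:search} and~\ref{app:shape}, respectively.
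\end{IEEEproof}

If $k\le n^{1-\Omega(1)}$, then (\ref{eq:high}) reduces to $S\to\infty$.

Equation (\ref{eq:dde}) has the following interpretation. Let $t$ measure the decrease in the logarithm of the interference power, in units of $2H$, and let $m\phi_\tau(t)$ count the components detected so far. Detection proceeds at a rate equal to the number of dimensions still free. A component does not use up a dimension as soon as it is detected, because its neighbors in rank determine its amplitude to relative accuracy about $1/k$. It uses one only after the interference has fallen by a further factor $k^2$, that is, after a delay $\tau$.

\subsection{Moderate SNR and Saturation}

If $z\to0$ or $z\le\tau$, then $\phi_\tau(z)\sim z$, and
\[
 m^*\sim\max\left\{\frac{2kH}{\log(1+S)},\ \frac{2kL}{S}\right\}.
\]
These are the capacity bound and the single-component bound. In this range the unknown amplitudes cost nothing to first order. At higher SNR, $\phi_\tau(z)$ saturates at a value no larger than $1+\tau$. For $\tau\ge1$, direct integration gives the value $\tau+\frac12$, reached at $z=\tau+1$. For example, $m^*\sim\frac23k$ when $k=\sqrt n$ and $S\ge n^2$.

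\subsection{The Value of the Ranks}

Until it changes sign, $g=1-\phi_\tau$ solves $g'(t)=-g(t-\tau)$. By the classical oscillation criterion for this equation~\cite{GL}, it changes sign exactly when $\tau>1/e$. Thus, for $k=n^\theta$ with fixed $\theta\in(0,1)$, a fraction of $k$ measurements strictly less than one can suffice if and only if
\[
 \theta>1/(1+e)\approx0.269 .
\]
This gain is due to the exact order of the powers, and not to the knowledge of their approximate values.

\begin{proposition}\label{prop:norank}
Suppose $H/\log\log n\to\infty$, and enlarge $\mathcal S(\pb,\eta)$ by dropping the requirement that the $|s_j|$ be ordered. Then the conclusion of Theorem~\ref{thm:main}(a) holds whenever $m\le(1-\delta)k/(1-e^{-z})$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

\section{Ranked Sequential Pursuit}\label{sec:rsp}

\subsection{Algorithm: RSP}

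Put $\mu=4\sqrt{\log n}$ and $\mu_0=\sqrt{2\log(n/k_0)}$. To decide whether $j$ is in the support, RSP makes a sweep through the other columns. For $\ell=1,\ldots,n+1$, write $U_\ell=\{1,\ldots,\ell-1\}\setminus\{j\}$. The sweep produces tentative signs $c_i\in\{0,\pm1\}$ as follows.
\begin{enumerate}
\item Set $\ell=1$.
\item Let the filter $\vb_\ell$ maximize $\vb^\top\yb$ subject to $\|\vb\|\le1$ and, for all $i\in U_\ell$,
\begin{equation}\label{eq:filter}
 |\ab_i^\top\vb|\le\mu,\qquad \sum_{h\in U_\ell,\,h\le i}c_h\,\ab_h^\top\vb\le0 .
\end{equation}
Break ties by minimum norm.
\item If $\ell\le n$ and $\ell\ne j$, set $c_\ell=\sign(\ab_\ell^\top\vb_\ell)$ when $|\ab_\ell^\top\vb_\ell|>\mu_0$, and $c_\ell=0$ otherwise.
\item If $\ell\le n$, increase $\ell$ by one and return to step 2.
\item Put $j$ in $\hat I$ if
\[
 |\ab_j^\top\vb_{n+1}|>\sqrt{2\log n}\quad\text{or}\quad\max_\ell|\ab_j^\top\vb_\ell|>\sqrt{6\log n}.
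\]
\end{enumerate}

RSP solves $O(n^2)$ second-order cone programs, which we count as polynomial-time operations. It uses only $\Ab$, $\yb$, $\lambda$ and the ranks.

The SequOMP filter solves the same maximization under the constraints $\ab_i^\top\vb=0$ for accepted $i$. The partial-sum constraints in (\ref{eq:filter}) are weaker, but they still control interference whose magnitudes are ordered. The box constraints limit the harm done by wrong tentative signs. This permits the low threshold $\mu_0$.

\subsection{RSP Performance}

For $p_j=s_j^2$, define
\begin{equation}\label{eq:D}
 D_\ell=\lambda\,\#\big\{i\le\ell:\ p_i>m\,\sh^2(\ell)/\log^8n\big\}.
\end{equation}
This is the expected number of earlier active components that are much stronger than the current interference.

\begin{theorem}\label{thm:rsp}
Assume (\ref{eq:range}) and $m\ge k/\log n$. Suppose that, for some fixed $\delta>0$,
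\begin{align}
 m&\ge(1+\delta)\max_\ell\left[D_\ell+\frac{2\Lambda\,\sh^2(\ell)}{p_\ell}\right],\label{eq:c1}\\
 m&\ge(1+\delta)\left[D_n+\frac{2L}{p_n}\right].\label{eq:c2}
\end{align}
Then RSP has $\Perr\to0$.
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app:filter}--\ref{app:fa}.
\end{IEEEproof}

Since $D_\ell\le k$, $\Lambda\le L$ and $\gamma\le p_n$, both conditions follow from $m\ge(1+\delta)(k+2L/\gamma)$. So Theorem~\ref{thm:rsp} is never worse than (\ref{eq:oldgen}) to first order. The large factor $L$ now multiplies only the noise, and the interference is multiplied by $\Lambda$. Neither (\ref{eq:tech}) nor $\gamma\to0$ is needed.

\subsection{Power Shaping at Arbitrary SNR}

Put $\rho=L/\Lambda$ and
\[
 \alpha=\begin{cases}S/\rho,&S\le\rho-1,\\[1mm]
 \log\frac{1+S}{\rho}+1-\frac1\rho,&S>\rho-1.\end{cases}
\]

\begin{corollary}\label{cor}
Suppose $m\ge(1+\delta)(k+2k\Lambda/\alpha)$. There are $\eta=\eta(\delta)>0$ and profiles with SNR at most $S$ such that RSP is reliable on $\mathcal S(\pb,\eta)$. The term $k$ may be omitted if $S\le k^2/\log^{11}n$.
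\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:shape}.
\end{IEEEproof}

The profile used here decays exponentially and then stays flat. The corollary gives the RSP entries in the first and last rows of Table~\ref{tab}.

\section{Conclusions}\label{sec:concl}

Under optimal power shaping, ranked support detection has the sharp threshold (\ref{eq:mstar}). The ranks identify a good detection order, and they also postpone the cost of learning each amplitude. The second effect allows fewer measurements than nonzero entries.

The remaining question is computational. Our polynomial-time bound misses $m^*$ by a constant factor at intermediate SNR, and by a factor $O(\log\log n)$ in the last row of Table~\ref{tab}. For equal amplitudes there is evidence of a computational barrier~\cite{GZ}, so the first gap may be inherent. We do not prove that it is.

\appendix

\subsection{Proof Outline}

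We first establish three properties of $\phi_\tau$. We then show that the RSP filter loses only about $D_\ell$ dimensions, uniformly over sparse patterns of earlier errors. Each test statistic is Gaussian given the past, and Theorem~\ref{thm:rsp} follows. Explicit profiles give Theorem~\ref{thm:main}(c), and an exhaustive search covers the rest of (b). The converse uses random perturbations of the amplitudes that preserve their order.

Inequalities are asserted for large $n$. Implied constants may depend on the fixed parameters $\delta,\epsilon,\eta$. ``With high probability'' means with probability tending to one. We use $H\ge3\log2$ and $H(1+\tau)\sim\log n$. Together with Lemma~\ref{lem:phi}(i), these give $m^*\ge2k/\log n$.

\subsection{The Delay Equation}

\begin{lemma}\label{lem:phi}
Let $\tau,z\ge0$.
\begin{itemize}
\item[(i)] $\max\{1-e^{-z},\min(z,\tau)\}\le\phi_\tau(z)\le\min\{z,1+\tau\}$.
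\item[(ii)] Let $F\ge0$ be nonincreasing on $[0,\infty)$, with $F(z)=0$. If
\[
 \kappa-F(t)\le\int_0^t(1-F(u+\tau))_+\,du
\]
for all $t\ge0$, then $\kappa\le\phi_\tau(z)$.
\item[(iii)] If $0\le\tau'\le(1+\epsilon)\tau+\epsilon$ and $z'\le(1+\epsilon)z$, then $\phi_{\tau'}(z')\le(1+\epsilon)^2\phi_\tau(z)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(i) We have $(1-\phi_\tau)_+\le\phi_\tau'\le1$ on $(0,\infty)$, and $\phi_\tau'=1$ on $(0,\tau]$. After $\phi_\tau$ reaches one, it grows for at most time $\tau$.

(ii) Assume $\kappa>0$. The map
\[
 (\mathcal TG)(t)=\Big(\kappa-\int_0^t(1-G(u+\tau))_+\,du\Big)_+
\]
preserves order, and $\mathcal TF\le F$. Its iterates starting from zero therefore increase to a fixed point $G\le F$. This function is continuous and nonincreasing, with $G(0)=\kappa$. Let $z_0\le z$ be its first zero. Then $t\mapsto G(z_0-t)$ vanishes for $t\le0$ and solves (\ref{eq:dde}) on $(0,z_0)$. By uniqueness, $\kappa=\phi_\tau(z_0)\le\phi_\tau(z)$.

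(iii) Put $F(t)=\phi_{\tau'}(z'-t)$ and $a=1+\epsilon$. Since $F$ is nonincreasing and $1$-Lipschitz,
\begin{align*}
 F(0)-F(at)&\le a\int_0^t(1-F(au+\tau'))_+\,du\\
 &\le a\int_0^t(a-F(a(u+\tau)))_+\,du .
\end{align*}
Hence $F(at)/a^2$ satisfies (ii) with $\kappa=F(0)/a^2$.
\end{IEEEproof}

\subsection{Quality of the Filter}\label{app:filter}

In this subsection $m\ge k/\log n$. The vector $\xb$ is deterministic and has at most $2k$ nonzero entries, in nonincreasing order of magnitude. Fix $U\subseteq\{1,\ldots,n\}$. Call $\cb\in\{0,\pm1\}^U$ \emph{admissible} if it differs from $\sign(\xb_U)$ in at most $5k_0$ positions, which we call \emph{errors}. Define
\[
 \mathcal G=\Big\{\gb\in\R^U:\|\gb\|_\infty\le\mu,\ \sum_{h\le i}c_hg_h\le0\ \ \forall i\in U\Big\}
\]
and $R(\wb)=\max_{\gb\in\mathcal G}\gb^\top\wb$. Constraints (\ref{eq:filter}) say that $\Ab_U^\top\vb\in\mathcal G$.

\begin{lemma}\label{lem:cert}
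Let $\cb$ be admissible, $B>0$, and $q=\#\{i\in U:|x_i|>B\}$. There is a $1$-Lipschitz map $\gb\mapsto\tilde\gb$ from $\R^U$ into $\mathcal G$ such that
\[
 \tilde\gb^\top\xb_U\ge R(\xb_U)-O(B\log^{5/2}n),
\]
and $\E\|\gb-\tilde\gb\|\le\sqrt q+o(\sqrt m)$ for standard Gaussian $\gb$.
\end{lemma}
\begin{IEEEproof}
We first find a sparse maximizer $\gb^*$ for $R(\xb_U)$. Where $c_i=0$, take $g_i^*=\mu\sign(x_i)$, which is nonzero only at errors. For the other coordinates, use the variables $c_ig_i/\mu$. Their constraint matrix is an interval matrix, hence totally unimodular. So some maximizer takes values in $\{0,\pm1\}$. Choose one of smallest support.

Since its partial sums are nonpositive, each $+1$ can be matched to a distinct earlier $-1$. Deleting a matched pair, or an unmatched $-1$, preserves feasibility. A pair $h<i$ containing no error contributes $\mu(|x_i|-|x_h|)\le0$ to the objective. An unmatched $-1$ that is not an error contributes $-\mu|x_i|$. By minimality, every pair and every unmatched entry contains an error. Let $E$ be the union of the errors and the support of $\gb^*$. Then $|E|\le10k_0$, and $c_i=\sign(x_i)$ outside $E$.

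Let $\bar\gb$ be $\gb$ clipped entrywise to $[-\mu/2,\mu/2]$. Put $\tilde g_i=g_i^*$ on $E$. Outside $E$, put $\tilde g_i=\bar g_i$ if $x_i=0$, and $\tilde g_i=0$ if $|x_i|>B$. Divide the remaining indices, in order, into groups of size $w=\lceil\log^2n\rceil$; the last group may be shorter. On the first group put $c_i\tilde g_i=-\mu$. On each later group, let $c_i\tilde g_i$ be $c_i\bar g_i$ minus the mean of these numbers over the group.

The map is $1$-Lipschitz and $\|\tilde\gb\|_\infty\le\mu$. The partial sums of $c_i\tilde g_i$ over the grouped indices lie in $[-2w\mu,0]$. Adding those of $\gb^*$ shows that $\tilde\gb\in\mathcal G$. On the grouped indices the $|x_i|$ are nonincreasing and at most $B$. Summation by parts therefore gives
\[
 \tilde\gb^\top\xb_U\ge R(\xb_U)-2w\mu B .
\]
Finally, $\E\|\gb-\bar\gb\|^2\le ne^{-\mu^2/8}=1/n$. Centering one group costs at most one in expected squared distance, so
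\[
 \E\|\bar\gb-\tilde\gb\|^2\le q+O\big((k_0+w)\mu^2\big)+2k/w=q+o(m).
\]
\end{IEEEproof}

We use the following form of Gordon's inequality.

\begin{lemma}[\cite{Gordon}, {\cite[Thm.~II.1(i)]{TOH}}]\label{lem:gordon}
Let $\Gb\in\R^{m\times N}$, $\hb\in\R^m$ and $\gb\in\R^N$ have independent standard Gaussian entries. For closed $\mathcal U\subseteq\R^N$, continuous $f$, and $t\in\R$,
\begin{multline*}
 \Pr\Big(\inf_{\ub\in\mathcal U}\{\|\Gb\ub\|+f(\ub)\}<t\Big)\\
 \le2\Pr\Big(\inf_{\ub\in\mathcal U}\{\|\hb\|\|\ub\|+\gb^\top\ub+f(\ub)\}\le t\Big).
\end{multline*}
\end{lemma}

The cited statement is for compact $\mathcal U$. Exhaustion by compact subsets gives this version.

\begin{lemma}\label{lem:filter}
Fix $\epsilon\in(0,1)$. Put $\rb=\yb-\Ab_U\xb_U$ and $\varsigma^2=1+\sum_{i\notin U}x_i^2$. Suppose that
\[
 q=\#\{i\in U:x_i^2>m\varsigma^2/\log^6n\}\le(1-\epsilon)m .
\]
With probability $1-e^{-\Omega(m)}$, for every admissible $\cb$, every maximizer of $\vb^\top\yb$ subject to $\|\vb\|\le1$ and $\Ab_U^\top\vb\in\mathcal G$ satisfies
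\[
 \vb^\top\rb\ge\varsigma\sqrt{(1-\epsilon)m-q}.
\]
\end{lemma}
\begin{IEEEproof}
There are at most $(2n+1)^{5k_0}=e^{o(m)}$ admissible vectors, so we may fix $\cb$. By the minimax theorem, the maximum equals $\inf_\wb\{\|\yb-\Ab_U\wb\|+R(\wb)\}$. Also $\vb^\top\Ab_U\xb_U\le R(\xb_U)$. Thus
\[
 \vb^\top\rb\ge\inf_\ub\{\|\rb-\Ab_U\ub\|+R(\xb_U+\ub)-R(\xb_U)\}.
\]
The matrix $[\rb/\varsigma,\Ab_U]$ is standard Gaussian. Apply Lemma~\ref{lem:gordon} to the vectors $(\varsigma,-\ub)$. The comparison objective is
\[
 \|\hb\|\sqrt{\varsigma^2+\|\ub\|^2}+\varsigma g_0-\gb^\top\ub+R(\xb_U+\ub)-R(\xb_U).
\]
Lemma~\ref{lem:cert}, with $B^2=m\varsigma^2/\log^6n$, gives
\[
 R(\xb_U+\ub)-R(\xb_U)\ge\tilde\gb^\top\ub-o(\varsigma\sqrt m).
\]
Put $\xi=\epsilon/8$. By Gaussian concentration, with probability $1-e^{-\Omega(m)}$ we have $|g_0|\le\xi\sqrt m$ and
\[
 \|\hb\|\ge(1-\xi)\sqrt m,\qquad\|\gb-\tilde\gb\|\le\sqrt q+\xi\sqrt m .
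\]
For $a\ge b\ge0$ we have $a\sqrt{\varsigma^2+u^2}-bu\ge\varsigma\sqrt{a^2-b^2}$. Hence the infimum of the comparison objective exceeds
\[
 \varsigma\big(\sqrt{m-q-4\xi m}-2\xi\sqrt m\big)\ge\varsigma\sqrt{m-q-8\xi m}.
\]
\end{IEEEproof}

\subsection{Missed Detection Probability}\label{app:md}

Assume the hypotheses of Theorem~\ref{thm:rsp}. For $\ell\le n+1$, let
\[
 \sigma_\ell^2=1+\sum_{i\ge\ell}x_i^2,\qquad q_\ell=\#\{i<\ell:x_i^2>m\sigma_\ell^2/\log^6n\}.
\]
Fix a small $\xi>0$. By Bernstein's inequality and a union bound, with high probability $|I|\le2k$ and, for all $\ell\le n$,
\begin{align*}
 \Big|\sum_{i>\ell}(b_i-\lambda)p_i\Big|&\le\xi\sh^2(\ell)+O(p_\ell\log n),\\
 \sum_{i\le\ell}b_i&\le(1+\xi)\lambda\ell+O(\log n).
\end{align*}
For $\ell\in I$ we have $\sigma_\ell^2\ge p_\ell$. It follows that $\sh^2(\ell)=O(\sigma_\ell^2\log n)$, and hence $q_\ell\le(1+\xi)D_\ell+O(\log n)$. Likewise, $q_{n+1}\le(1+\xi)D_n+O(\log n)$. Since $\Lambda\log n=o(m)$, conditions (\ref{eq:c1}) and (\ref{eq:c2}) give a constant $\epsilon>0$ such that
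\begin{equation}\label{eq:det}
\begin{aligned}
 q_\ell+2\Lambda\sigma_\ell^2/x_\ell^2&\le(1-4\epsilon)m\qquad(\ell\in I),\\
 q_{n+1}+2L/p_n&\le(1-4\epsilon)m .
\end{aligned}
\end{equation}
We condition on such an $\xb$.

Fix $j\in I$ and consider the sweep that omits $j$. Let $\mathcal F_\ell$ be generated by $\yb$ and the columns indexed by $U_\ell$. The filter $\vb_\ell$ is $\mathcal F_\ell$-measurable. Define $\rb_\ell$ and $\varsigma_\ell$ as in Lemma~\ref{lem:filter}, with $U=U_\ell$. Thus $\varsigma_\ell^2=\sigma_\ell^2$ for $\ell\le j$, and $\varsigma_\ell^2=\sigma_\ell^2+x_j^2$ for $\ell>j$.

The vector $\rb_\ell$ and the columns outside $U_\ell$ are jointly Gaussian, and independent of the columns in $U_\ell$. Therefore, for $i\notin U_\ell$ and conditionally on $\mathcal F_\ell$, the statistic $\ab_i^\top\vb_\ell$ is Gaussian with variance at most one and mean
\begin{equation}\label{eq:mean}
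 x_i\,\vb_\ell^\top\rb_\ell/\varsigma_\ell^2 .
\end{equation}

Let $\mathcal E_\ell\in\mathcal F_\ell$ be the event that the signs on $U_\ell$ are admissible and, if $\ell\in I\cup\{n+1\}$, that
\[
 \vb_\ell^\top\rb_\ell\ge\varsigma_\ell\sqrt{(1-\epsilon)m-q_\ell}.
\]
By Lemma~\ref{lem:filter}, outside an event of probability $e^{-\Omega(m)}$, admissibility implies $\mathcal E_\ell$ for every $\ell$.

Let $\ell^*$ be the first $\ell>j$ in $I\cup\{n+1\}$ with $x_j^2>\epsilon\sigma_\ell^2$. If there is none, let $\ell^*=n+1$. Consider $\ell<\ell^*$ with $\ell\ne j$, on the event $\mathcal E_\ell$.
\begin{itemize}
\item If $\ell\notin I$, the conditional probability that $c_\ell\ne0$ is at most $e^{-\mu_0^2/2}=k_0/n$.
\item If $\ell\in I$, then $\varsigma_\ell^2\le(1+\epsilon)\sigma_\ell^2$. By (\ref{eq:det}) and (\ref{eq:mean}), the mean of $\ab_\ell^\top\vb_\ell$ has the sign of $x_\ell$ and magnitude at least $\sqrt{2\Lambda}=\mu_0+\sqrt{2\log(k/k_0)}$. The conditional error probability is at most $k_0/(2k)$.
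\end{itemize}
These bounds sum to at most $2k_0$. Let $N$ count the errors made at steps $\ell<\ell^*$ for which $\mathcal E_\ell$ holds. Successive conditioning gives $\E e^N\le e^{2(e-1)k_0}$, so $\Pr(N>5k_0)\le e^{-k_0}$. By induction along the sweep, $\mathcal E_{\ell^*}$ holds with probability at least $1-e^{-k_0}-e^{-\Omega(m)}$.

On this event, apply (\ref{eq:mean}) with $i=j$ and $\ell=\ell^*$. If $x_j^2>\epsilon\sigma_{\ell^*}^2$, the squared mean is at least $3\epsilon^2m/(1+\epsilon)$. The second test in step 5 then fails with probability $e^{-\Omega(m)}$. Otherwise $\ell^*=n+1$ and $\varsigma_{n+1}^2\le1+\epsilon$. By (\ref{eq:det}), the squared mean is at least
\[
 2L(1+3\epsilon)/(1+\epsilon)\ge2(1+\epsilon)L .
\]
The first test then fails with probability at most $k^{-1}n^{-\Omega(1)}$. A union bound over $j\in I$ shows that, with high probability, no index is missed.

\subsection{False Alarm Probability}\label{app:fa}

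If $j\notin I$, then $\ab_j$ is independent of all filters in the sweep that omits $j$. For standard Gaussian $Z$, the probability of any false alarm is therefore at most
\[
 n\Pr(|Z|>\sqrt{2\log n})+n(n+1)n^{-3}\to0 .
\]
This completes the proof of Theorem~\ref{thm:rsp}.

\subsection{Power Profiles}\label{app:shape}

Theorem~\ref{thm:rsp} holds for every sequence of signals that meets its conditions, and RSP does not depend on $\sbf$. To prove reliability, it suffices to check those conditions for each $\sbf\in\mathcal S(\pb,\eta)$. Replacing $p_j$ by $s_j^2$ increases the ratios in (\ref{eq:c1}) and (\ref{eq:c2}) by at most a factor $1/(1-\eta)$.

\emph{Proof of Corollary~\ref{cor}.}
Working backward from $\ell=n$, define
\[
 p_\ell=(\alpha/k)\max\{\sh^2(\ell),\rho\}.
\]
This profile is nonincreasing. The numbers $\sh^2(n),\ldots,\sh^2(0)$ are the Euler iterates, with step $1/n$, for $f'=\alpha\max\{f,\rho\}$, $f(0)=1$. The right side is positive and nondecreasing, so the iterates stay below the solution. The definition of $\alpha$ gives $f(1)=1+S$. Hence the SNR is at most $S$.

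Both $2\Lambda\sh^2(\ell)/p_\ell$ and $2L/p_n$ are at most $2k\Lambda/\alpha$, and $D_\ell\le k$. Theorem~\ref{thm:rsp} applies for small $\eta$. If $S\le k^2/\log^{11}n$, then $\alpha\le3\log n$. In this case $m\ge2k\Lambda/\alpha$ implies $m\ge k/\log n$ and $p_1\le m/\log^8n$, so every $D_\ell$ is zero.

\emph{Proof of Theorem~\ref{thm:main}(c).}
If $S\le\rho-1$, then $2k\Lambda/\alpha=2kL/S\ge2k\Lambda$, which dominates $k$. Corollary~\ref{cor} proves this case.

Now assume (\ref{eq:high}), so that $\Lambda\sim H$. Fix $\epsilon>0$ small compared with $\delta$, and put
\[
 \tau'=(\log k-6\log\log n)_+/\Lambda,\qquad z'=(1-\epsilon)z .
\]
Write $\phi=\phi_{\tau'}$ and $\psi(t)=(1-\phi(t-\tau'))_+$. Let $m_0=(1+\epsilon)k/\phi(z')$. By Lemma~\ref{lem:phi},
\[
 k/\log n\le m_0\le(1+\epsilon)(1+2\epsilon)^2m/(1+\delta).
\]
Define $0=t_0<\cdots<t_n<z'$ by $m_0\phi(t_\ell)=\lambda\ell$, and take
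\begin{equation}\label{eq:profile}
 p_\ell=\frac{2L}{\epsilon m_0}\,e^{2\Lambda(t_n-t_\ell)} .
\end{equation}
We also use this formula for $\ell=0$. Since $\psi$ is nonincreasing,
\begin{equation}\label{eq:tail}
 \lambda\sum_{j>\ell}p_j\le\int_{t_\ell}^{t_n}p_\ell e^{-2\Lambda(t-t_\ell)}m_0\psi(t)\,dt\le\frac{p_\ell m_0\psi(t_\ell)}{2\Lambda}.
\end{equation}
With $\ell=0$, this bounds the SNR by
\[
 \frac{L}{\epsilon\Lambda}(1+S)^{(1-\epsilon)\Lambda/H},
\]
which is at most $S$ by (\ref{eq:high}).

To bound $D_\ell$, we first show that $\theta=\psi(t_n)\ge\epsilon/3$. We may assume $\theta\le1/2$. Then $t_n>\tau'$ and
\[
 \phi(t_n)\ge\max\{\tau',1-\theta\}\ge(1+\tau')/3 .
\]
After $t_n$, the function $\phi$ gains at most $\theta$ before reaching one, and at most $\theta\tau'$ afterward. It must gain $\phi(z')-\phi(t_n)=\epsilon\phi(t_n)$. This proves the claim.

It follows that
\begin{equation}\label{eq:lowerint}
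 \sh^2(\ell)=\Omega(p_\ell m_0/\log n).
\end{equation}
Indeed, if $t_\ell+1/\Lambda\le t_n$, there are $\Omega(m_0/(\lambda\Lambda))$ indices $j>\ell$ with $p_j\ge e^{-2}p_\ell$. Otherwise $p_\ell\le e^2p_n=O(L/m_0)$, while $\sh^2(\ell)\ge1$.

Now let $\sbf\in\mathcal S(\pb,\eta)$, with $\eta\le\epsilon$, and form $D_\ell$ from its powers. By (\ref{eq:lowerint}), every $i$ counted in $D_\ell$ has $p_i/p_\ell\ge k^2/\log^{12}n$. By (\ref{eq:profile}), it has $t_i\le t_\ell-\tau'$. Therefore
\[
 D_\ell\le m_0\phi(t_\ell-\tau')=m_0(1-\psi(t_\ell)).
\]
For the nominal profile, (\ref{eq:tail}) and $2\Lambda/p_\ell\le2L/p_n=\epsilon m_0$ give
\[
 2\Lambda\sh^2(\ell)/p_\ell\le m_0(\psi(t_\ell)+\epsilon).
\]
Thus, for $\sbf$, both brackets in Theorem~\ref{thm:rsp} are at most $m_0(1+\epsilon)/(1-\eta)$. For small $\epsilon$ this is at most $m/(1+\delta/2)$, as required.

\subsection{Exhaustive Search}\label{app:search}

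We prove Theorem~\ref{thm:main}(b). It suffices to show that every subsequence has a further subsequence on which the conclusion holds, with $\eta$ depending only on $\delta$. If $S\to\infty$ and $\tau$ is bounded, then $H\asymp\log n$ and part (c) applies. Two cases remain:
\begin{itemize}
\item[(A)] $S$ is bounded. Put $S_1=S$.
\item[(B)] $S\to\infty$ and $\tau\to\infty$. Put $S_1=\min\{S,k^{2-\epsilon}\}$, with $\epsilon$ small compared with $\delta$.
\end{itemize}
Use the constant profile $p=S_1/k$. By Lemma~\ref{lem:phi}(i), in both cases $m\ge(1+\delta/2)m^\flat$, where
\[
 m^\flat=\max\{2kH/\log(1+S_1),\ 2kL/S_1\}.
\]

Let $\mathcal X$ consist of the vectors with at most $k+k^{2/3}$ nonzero entries whose magnitudes are nonincreasing and lie on a grid of spacing $(k\log n)^{-1/2}$ in $[\sqrt{(1-\eta)p},\sqrt p]$. The grid starts at the left endpoint. Let $\hat\xb$ minimize $\|\yb-\Ab\xb'\|$ over $\xb'\in\mathcal X$.

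\begin{lemma}\label{lem:search}
In cases (A) and (B), if $m\ge(1+\delta/4)m^\flat$ and $\eta$ is small compared with $\delta$, then $\|\hat\xb-\xb\|\to0$ in probability, uniformly over $\mathcal S(\pb,\eta)$.
\end{lemma}
\begin{IEEEproof}
Condition on $\xb$ with $||I|-k|\le k^{2/3}$. Rounding its magnitudes down gives a point of $\mathcal X$ at distance $o(1)$. For any fixed $\xi\in(0,1)$, it follows that, with high probability,
\begin{equation}\label{eq:accept}
 \|\yb-\Ab\xb'\|^2\le(1+\xi)m
\end{equation}
holds for $\xb'=\hat\xb$. We show that distant candidates violate (\ref{eq:accept}).

The grid has $O(1+\sqrt{S_1\log n})$ points. A nonincreasing sequence is determined by the multiplicities of its values. Hence each sign pattern corresponds to at most
\[
 \exp\big(O((1+\sqrt{S_1\log n})\log n)\big)=e^{o(m)}
\]
candidates. In case (B) this uses $k=n^{1-o(1)}$. Fix $a>0$, and take $\xi$ small compared with $a$ and $\delta$.

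\emph{Case (A).} Here $k=o(m)$ and $kH=O(m)$. With high probability, the squared smallest singular value of $[\db,\Ab_I]$ is at least $(1-\xi)m$. Condition on such $\db$ and $\Ab_I$.

For a candidate $\xb'$, let $\Delta=\|(\xb-\xb')_I\|^2$, and let $r$ be the number of its nonzero entries outside $I$. Every missed index contributes at least $(1-\eta)p$ to $\Delta$, so
\begin{equation}\label{eq:rbound}
 r\le\frac{k}{1-\eta}\min\{1,\Delta/S\}+2k^{2/3}.
\end{equation}
The residual is the difference of a fixed vector, of squared norm at least $(1-\xi)m(1+\Delta)$, and a spherically symmetric vector. A spherical cap of angular radius $\vartheta\le\pi/2$ has measure at most $\sin^{m-1}\vartheta$. For $\Delta\ge a$, the probability of (\ref{eq:accept}) is therefore at most
\[
 \left(\frac{1+\xi}{(1-\xi)(1+\Delta)}\right)^{(m-1)/2}.
\]
By concavity, $\log(1+\Delta)\ge\min\{1,\Delta/S\}\log(1+S)$. Together with (\ref{eq:rbound}), this gives
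\[
 rH\le\frac{m\log(1+\Delta)}{2(1-\eta)(1+\delta/4)}+o(m).
\]
So the probability is at most $e^{-rH-\Omega(m)}$. There are at most $\binom nr e^{O(k)+o(m)}\le e^{rH+o(m)}$ candidates with a given $r$. Summing over $r$ excludes $\Delta\ge a$. The remaining candidates have $\|\xb-\xb'\|^2\le\Delta+rp\le3a+o(1)$.

\emph{Case (B).} Now put $\Delta=\|\xb-\xb'\|^2$. The residual is $\mathcal N(0,(1+\Delta)\Ib)$. For $\Delta\ge a$, the chi-squared bound shows that (\ref{eq:accept}) has probability at most
\[
 \exp\Big(-\frac m2(\beta-1-\log\beta)\Big),\qquad\beta=\frac{1+\xi}{1+\Delta}.
\]
If $\Delta\ge S_1^{1-\epsilon}$, this is at most $\exp(-\frac m2[(1-\epsilon)\log S_1-2])$. Since $|\mathcal X|\le e^{(1+o(1))kH+o(m)}$, a union bound excludes these candidates.

If $a\le\Delta<S_1^{1-\epsilon}$, the probability is $e^{-\Omega(m)}$. The sign pattern then differs from that of $\xb$ in at most $r=2kS_1^{-\epsilon}$ places. There are at most $(2en/r)^r$ such patterns, and
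\[
 r\log(2en/r)=O\big(kS_1^{-\epsilon}(H+\log S_1)\big)=o(m).
\]
These candidates are also excluded. In both cases $a$ was arbitrary, which proves the lemma.
\end{IEEEproof}

To recover the support exactly, split the rows into a fixed number of nearly equal folds. Use enough folds that deleting any one leaves at least $(1+\delta/4)m^\flat$ rows. Let $(\Ab_i,\yb_i)$ be fold $i$, with $m_i$ rows, and compute $\hat\xb^{(i)}$ from the other folds. Define
\begin{align*}
 \tilde\xb&=\frac1m\sum_i\big[m_i\hat\xb^{(i)}+\Ab_i^\top(\yb_i-\Ab_i\hat\xb^{(i)})\big]\\
 &=\xb+\frac{\Ab^\top\db}{m}+\frac1m\sum_i(\Ab_i^\top\Ab_i-m_i\Ib)(\xb-\hat\xb^{(i)}).
\end{align*}
The matrix $\Ab_i$ is independent of $\xb-\hat\xb^{(i)}$. Each entry of the $i$th summand in the last sum is thus, conditionally, a sum of $m_i$ independent centered subexponential variables of scale $O(\|\xb-\hat\xb^{(i)}\|)$. By Bernstein's inequality and Lemma~\ref{lem:search}, the last term has maximum norm $o(\sqrt{\log n/m})$ in probability.

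Given $\db$, the variables $\ab_j^\top\db/\|\db\|$ are standard Gaussian. Hence, with high probability,
\begin{align*}
 \max_{j\notin I}\sqrt m|\tilde x_j|&\le(1+o(1))\sqrt{2\log n},\\
 \min_{j\in I}\sqrt m|\tilde x_j|&\ge\sqrt{(1-\eta)mp}-\sqrt{2\log k}-o(\sqrt{\log n}).
\end{align*}
For small $\eta$, we have $(1-\eta)mp\ge2(1+\delta/4)L$. Thresholding $\sqrt m|\tilde x_j|$ at $(1+\delta/20)\sqrt{2\log n}$ therefore recovers $I$. This proves Theorem~\ref{thm:main}(b).

\subsection{The Converse}\label{app:conv}

Suppose that the worst-case error probability tends to zero along a subsequence. Since extra measurements can be ignored, we may take $m=\lfloor(1-\delta)m^*\rfloor=\Omega(k/\log n)$. Passing to a further subsequence, we may assume that $\lambda$ converges and that the same term always attains the maximum in (\ref{eq:mstar}). We obtain a contradiction in each of three cases.

\subsubsection{The case $m^*=2kL/S$}
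Take $s_j=\sqrt{p_j}$ and reveal $\sbf$. Put $\theta_j=\sqrt{mp_j}$ and $\theta_0=\sqrt{2L}$. By Markov's inequality, at least $\delta n/2$ indices have $p_j\le S/(k(1-\delta/2))$. These indices satisfy $\theta_j\le(1-\delta/4)\theta_0$.

Deleting an active index $j$ from the true support increases the posterior probability if
\begin{equation}\label{eq:flip}
 s_j\ab_j^\top\db+\tfrac12p_j\|\ab_j\|^2<H',\qquad H'=\log\frac{1-\lambda}{\lambda}\ge0 .
\end{equation}
Condition on $\db$ with $\|\db\|^2=(1+o(1))m$, and let
\[
 \beta=\big(\sqrt{2\log k}-\delta\theta_0/10\big)_+ .
\]
Consider the event that $b_j=1$, that $\ab_j^\top\db/\|\db\|\in[-\beta-1,-\beta]$, and that the component of $\ab_j$ orthogonal to $\db$ has squared norm at most $m$. On this event, the left side of (\ref{eq:flip}) is at most $\theta_j(\theta_j/2-\beta+o(\theta_0))$. For the indices chosen above,
\begin{align*}
 \frac{\theta_j}2-\frac{H'}{\theta_j}&\le\frac{\theta_0}2-\frac{H'}{\theta_0}-\frac{\delta\theta_0}8\\
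 &=\sqrt{2\log k}-\frac{\delta\theta_0}8+o(1).
\end{align*}
So the event implies (\ref{eq:flip}).

These events are conditionally independent. Their probabilities sum to $\Omega(ke^{-(\beta+1)^2/2})$, which diverges because $\beta\le(1-\delta/10)\sqrt{2\log k}$. Thus even the maximum a posteriori detector fails with high probability, a contradiction.

\subsubsection{The case $m^*=k/\phi_\tau(z)$ and $\lambda\to0$}
Fix a small $\epsilon>0$. Divide the indices into $J=\lceil n/M\rceil$ consecutive cells of length $M=\lfloor\epsilon/\lambda\rfloor$; the last cell may be shorter. Then $J\sim k/\epsilon$ and $\log M\sim H$. For $j$ in cell $c$, take $s_j=\omega_c\sqrt{p_j}$, where
\begin{equation}\label{eq:prior}
 \omega_c=1-\frac{\eta c}{3J}+\sqrt\nu Z_c,\qquad\nu=\Big(\frac{\eta}{6J\log n}\Big)^2,
\end{equation}
and the $Z_c$ are independent standard Gaussians. With high probability all $|Z_c|\le\log n$, and then $\sbf\in\mathcal S(\pb,\eta)$. The error probability under this prior therefore tends to zero. Note also that $\E\omega_c^2\le1$.

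Reveal which complete cells contain exactly one active index, and reveal and subtract $\xb$ on all other cells. Let $k'$ cells remain, numbered in order, and let $\pi_i$ be the average of $p_j$ over the $i$th. With high probability, $(1-2\epsilon)k\le k'\le2k$. Since $\E\sum_i\pi_i\le S$, we have $\sum_i\pi_i\le(1+\epsilon)S$ with probability at least $\epsilon/(1+\epsilon)$. We can therefore fix revealed information for which both bounds hold and the conditional error probability tends to zero.

The active positions $W_1,\ldots,W_{k'}$ are now independent and uniform in their cells. The $\pi_i$ are nonincreasing, and $p_{W_i}\ge\pi_{i+1}$, where $\pi_i=0$ for $i>k'$. Put
\[
 \varsigma_i^2=1+\sum_{j>i}\pi_j,\qquad\Sigma=\nu\sum_{i=1}^{k'}p_{W_i}\ab_{W_i}\ab_{W_i}^\top .
\]
Given $\Ab$ and all positions, $\yb$ is Gaussian with covariance $\Ib+\Sigma$. Given only the first $i$ positions and their columns, its covariance is at most $\varsigma_i^2\Ib$ plus the first $i$ terms of $\Sigma$. Conditioning reduces entropy, and the Gaussian law maximizes entropy for a given covariance. Fano's inequality for $W_{i+1},\ldots,W_{k'}$, given $\Ab$ and $W_1,\ldots,W_i$, thus yields
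\begin{equation}\label{eq:fano}
 2(k'-i)\log M\le\E\sum_{r=1}^m\log\frac{\varsigma_i^2+\xi_r}{1+\xi_r}+o(kH),
\end{equation}
uniformly in $i$. Here $\xi_1\ge\cdots\ge\xi_m$ are the eigenvalues of $\Sigma$.

Let $m_1=\lceil\epsilon m\rceil$ and $\xi_r^0=m\nu\pi_{r+m_1+1}$. Suppose $\xi_r^0>0$. Keep the first $r+m_1$ terms of $\Sigma$ and restrict to the first $r$ coordinates. By interlacing, $\xi_r\ge\xi_r^0Y_r$, where $mY_r$ is the squared smallest singular value of a standard Gaussian $r\times(r+m_1)$ matrix.

The pseudoinverse of such a matrix has expected norm at most $e\sqrt{r+m_1}/m_1$ \cite[Prop.~10.2]{HMT}; the case $r=1$ is elementary. Hence $\E\log_+(1/Y_r)\le2\E Y_r^{-1/2}=O(1)$. Moreover,
\[
 \log\frac{\varsigma_i^2+\xi_r}{1+\xi_r}\le\int_0^{\log\varsigma_i^2}1\{\xi_r^0\le e^w\}\,dw+\log2+\log_+\frac1{Y_r}.
\]
If $\xi_r^0=0$, the integral alone is an upper bound. At most $k'$ indices have $\xi_r^0>0$, so the extra terms contribute $O(k)=o(kH)$ in total.

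Define
\[
 F(u)=\#\{i\le k':\log\varsigma_{i-1}^2>u\},\qquad\Delta=\log(k^2\log^4n).
\]
Let $w\ge0$ and $j\le F(w+\Delta)$. Then $1+k'\pi_j>e^{w+\Delta}$. Since
\begin{equation}\label{eq:delay}
 e^\Delta\ge\max\{2,\ 2k'/(m\nu)\},
\end{equation}
we get $m\nu\pi_j>e^w$. With $m'=m+m_1+1$, it follows that
\[
 \#\{r\le m:\xi_r^0\le e^w\}\le(m'-F(w+\Delta))_+ .
\]
Apply (\ref{eq:fano}) with $i=F(u)$, for which $\log\varsigma_i^2\le u$. For some $k''=k'-o(k)$ and all $u\ge0$, we obtain
\[
 2(k''-F(u))\log M\le\int_0^u(m'-F(w+\Delta))_+\,dw .
\]
Also, $F$ vanishes at $\log(1+(1+\epsilon)S)$. Lemma~\ref{lem:phi}(ii), applied to $F(2t\log M)/m'$, gives $k''\le m'\phi_{\tau'}(z')$, where
\[
 \tau'=\frac{\Delta}{2\log M},\qquad z'=\frac{\log(1+(1+\epsilon)S)}{2\log M}.
\]
We have $\tau'=\tau+o(1+\tau)$ and $z'\le(1+2\epsilon)z$. By Lemma~\ref{lem:phi}(iii),
\[
 (1-3\epsilon)k\le(1+2\epsilon)^3m\,\phi_\tau(z).
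\]
For small $\epsilon$, this contradicts $m\le(1-\delta)k/\phi_\tau(z)$.

\subsubsection{The case $m^*=k/\phi_\tau(z)$ and $\lim\lambda>0$}
Here $H$ is bounded and $\tau\to\infty$. We must have $S\to\infty$, since otherwise $2kL/S$ would be the larger term along a subsequence. Thus $m=o(k)$.

Fix a small $\epsilon>0$, and let $\ell=\lceil\epsilon n\rceil$ and $T=\{\ell+1,\ldots,n\}$. Use (\ref{eq:prior}) with $M=1$ and $J=n$, but set $Z_j=0$ for $j\in T$. Give the $s_j$ independent uniform signs. Reveal the activities, signs and columns for $j\le\ell$.

After the known mean is subtracted, the observation is $\Ab_T\xb_T$ plus independent Gaussian noise. Because $m=o(k)$, with high probability the noise covariance is at least $(1+\nu p_\ell\epsilon k/2)\Ib$. Fix revealed information for which this holds and the conditional error probability tends to zero. We have $\E\|\xb_T\|^2\le\min\{S,kp_\ell\}$. The mutual information between $\xb_T$ and $\yb$, given $\Ab_T$, is therefore at most
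\begin{equation}\label{eq:dense}
 \frac m2\log\Big(1+\min\Big\{S,\frac{2}{\epsilon\nu}\Big\}\Big)\le(1+o(1))mH\min\{z,\tau\}.
\end{equation}

We claim that reliable support detection also determines the signs. Fix $j\in T$, and let $P_t$ be the law of $(\Ab_T,\yb)$ given $x_j=t$. Let $f$ be the density of $\yb-x_j\ab_j$ given the other columns. By Plancherel's identity and averaging over $\ab_j$, the Hellinger affinity of $P_t$ and $P_{t'}$ is
\[
 \E\int\big|\widehat{\sqrt f}(\wb)\big|^2e^{-(t-t')^2\|\wb\|^2/2}\,d\wb ,
\]
where the hat denotes the unitary Fourier transform. This is a nonincreasing function of $|t-t'|$.

The three possible values of $x_j$ have probabilities bounded away from zero. Reliable detection thus forces the affinities of $P_0$ with $P_{\pm|s_j|}$ to vanish, uniformly in $j$. By the monotonicity just shown, the affinity of $P_{|s_j|}$ with $P_{-|s_j|}$ vanishes too. Each $x_j$ can therefore be recovered with uniformly vanishing error probability.

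By Fano's inequality applied to each coordinate, the conditional entropy of $\xb_T$ is $o(n)$. Its unconditional entropy is $(1-\epsilon-o(1))kH$. Now (\ref{eq:dense}) and Lemma~\ref{lem:phi}(i) give $(1-\epsilon-o(1))k\le m\phi_\tau(z)$. This is a contradiction for small $\epsilon$, and Theorem~\ref{thm:main}(a) is proved.

\subsubsection{Proof of Proposition~\ref{prop:norank}}
Take $m=\lfloor(1-\delta)k/\phi_0(z)\rfloor$ and repeat the second case. The amplitudes need not be ordered, so we may replace (\ref{eq:prior}) by
\[
 \omega_c=1-\eta/4+\sqrt\nu Z_c,\qquad\nu=\big(\eta/(4\log n)\big)^2 .
\]
Then (\ref{eq:delay}) holds with $\Delta=4\log\log n$, which gives $\tau'\to0$. The remaining steps are unchanged and yield the same contradiction, with $\phi_0(z)=1-e^{-z}$ in place of $\phi_\tau(z)$.

\end{document}
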